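\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=31mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{open}{Open Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{\bf Token Graphs with Few Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The token graph $F_k(G)$ never needs more colors than $G$. Fabila-Monroy,
Flores-Pe\~naloza, Huemer, Hurtado, Urrutia and Wood asked whether the
difference $\chi(G)-\chi(F_k(G))$ is bounded. We prove that it can be as large
as $\chi(G)^{1-o(1)}$. Our examples are complete graphs: if $n=3\cdot2^r$ and
$k/n$ is bounded away from $0$ and $1$, then the Johnson graph $J(n,k)$ has
chromatic number at most $n-n^{1-o(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

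A standard way to detect a small change in a configuration of objects is to
label their positions and add up the labels. This checksum underlies Hamming
codes, as well as the constant weight codes of Graham and Sloane~\cite{GS}. It
also gives the basic coloring of a token graph. Here we study how far that
coloring is from optimal.

The \emph{$k$-token graph} $F_k(G)$ of a graph\footnote{Graphs are finite and
simple, and colorings are proper. A \emph{ball} of radius $R$ consists of the
vertices within distance $R$ of a given vertex. We write
$[n]:=\{1,\dots,n\}$, and often write $abc$ for $\{a,b,c\}$. Logarithms are
binary. See \cite{AS} for the standard probabilistic tools that we use.} $G$ has
the $k$-subsets of $V(G)$ as vertices. We call them \emph{configurations}, and
call their elements \emph{tokens}. Two configurations are adjacent if they differ
by sliding one token along an edge of $G$. Fabila-Monroy et al.~\cite{FFHHUW}
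proved that
$$\tfrac12\chi(G)-1\;\leq\;\chi(F_k(G))\;\leq\;\chi(G)\enspace.$$
In their examples the upper bound is off by at most $2$. They asked whether it
is always tight up to an additive constant, and pointed out that this was
unknown even for the Johnson graph $J(n,k)=F_k(K_n)$.

The Johnson graph is of independent interest, since a coloring of $J(n,k)$ is a
partition of the binary words of length $n$ and weight $k$ into codes with
minimum distance $4$. We have
$$\max\{k+1,n-k+1\}\;\leq\;\chi(J(n,k))\;\leq\;n\enspace,$$
where the upper bound is from \cite{GS}. See \cite{PE,BSSS,EB,BE} for colorings
that save a few colors. For fixed $k$, Keevash~\cite{Keevash} proved that the
lower bound is attained whenever $n\equiv k\pmod{\operatorname{lcm}(1,\dots,k)}$
and $n$ is sufficiently large. This saves $k-1$ colors, and so already refutes
the existence of an additive constant. However, it requires $n$ to be vastly
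larger than $k$. The two bounds are far apart only when $k$ is large, and the
case $n=2k$ goes back to Erd\H{o}s and Rosenfeld; see \cite{Bloom}. When $k$ is
proportional to $n$, we know of no earlier upper bound better than $n-O(1)$.

The main result of this paper is that for fixed $p>0$ and all large $r$,
$$\chi(J(n,k))\;\leq\;n-n\cdot2^{-2r^{0.9}}
\qquad\text{whenever }n=3\cdot2^r\text{ and }pn\leq k\leq(1-p)n\enspace.$$
Thus $\chi(G)-\chi(F_k(G))$ is not even bounded by $\chi(G)^{1-\epsilon}$.

The proof has the following parts. We show that one color can be saved in
$J(3\cdot2^d,k)$ for every nontrivial $k$ (Section~\ref{sec:one}). We give two
ways to color a locally sparse set of configurations with few new colors
(Section~\ref{sec:sparse}). We construct many overlapping regions in which one
color of the checksum coloring can be removed (Section~\ref{sec:switch}). We
schedule these removals so that they never interfere, and so that what they miss
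is locally sparse (Section~\ref{sec:chrom}). We do not decide whether a constant
fraction of the colors can be saved; this and related questions are collected at
the end (Section~\ref{sec:open}).

\section{Basic Properties}\label{sec:basic}

Taking complements shows that
\begin{equation}\label{eqn:comp}
J(n,k)\simeq J(n,n-k)\enspace.
\end{equation}

Identify $V(K_n)$ with an abelian group $\Gamma$. The \emph{checksum} of a
configuration $A$ is $\sigma(A):=\sum_{v\in A}v$. Moving a token from $v$ to $w$
adds $w-v$ to the checksum. Hence $\sigma$ is a coloring of $J(n,k)$ with $n$
colors.

Similarly, if the graphs $G_1,\dots,G_j$ are colored by elements of $\Z_q$, then
adding these colors gives a coloring of their Cartesian product. Thus
\begin{equation}\label{eqn:prod}
\chi(G_1\square\cdots\square G_j)=\max_i\chi(G_i)\enspace.
\end{equation}

Lu~\cite{Lu} and Teirlinck~\cite{Teirlinck} proved that if $v>7$ and
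$v\equiv1,3\pmod6$, then the triples of a $v$-set can be partitioned into $v-2$
Steiner triple systems. Each system is an independent set in $J(v,3)$. With
$v=m+1$ we obtain
\begin{equation}\label{eqn:triples}
\chi(J(m,3))\leq m-1\qquad\text{if }m\geq12\text{ and }m\equiv0\pmod6\enspace.
\end{equation}

\section{Saving One Color}\label{sec:one}

In this section we color $J(m,k)$ with $m-1$ colors, where $m=3\cdot2^d$. For
even $k$ this is done by the classical partitioning construction
\cite{PE,BSSS,EB}. For odd $k$ we need a starting point, and a repair for one
case in which that construction fails.

\begin{lemma}\label{lem:twelve}
$\chi(J(12,5))\leq11$.
\end{lemma}

\begin{proof}
Let the ground set be $\Z_{11}\cup\{\infty\}$, and write $T$ for $10$. The $55$
maps $x\mapsto ax+b$ with $a\in\{1,3,4,5,9\}$ form a group that fixes $\infty$.
It has sixteen orbits on $5$-sets. We color one set in each orbit as follows.
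$$\begin{array}{cccccccc}
0123\infty&0124\infty&0125\infty&0126\infty&0128\infty&0134\infty&01234&01235\\
0&8&6&5&1&T&3&7\\[1ex]
01236&01237&01238&01239&01245&01345&13459&2678T\\
1&4&9&6&2&5&0&0
\end{array}$$
Extend this by the rule $f(aA+b)=af(A)+b$. The rule is consistent, since the
first fourteen sets have trivial stabilizer, and the last two are stabilized
only by the maps with $b=0$. The group has nine orbits on $4$-sets. The next
table gives $f(B\cup\{x\})$ for one set $B$ in each orbit.
$$\begin{array}{c|ccccccccccc}
B\backslash x&1&2&3&4&5&6&7&8&9&T&\infty\\\hline
012\infty& & &0&8&6&5&9&1&3&T& \\
013\infty& &0& &T&3&2&5&4&8&7& \\
023\infty&0& & &5&T&3&7&6&1&9& \\
0123& & & &3&7&1&4&9&6&2&0\\
0124& & &3& &2&T&5&4&7&6&8\\
0125& & &7&2& &9&1&3&4&0&6\\
0134& &3& & &5&6&9&2&4&1&T\\
0234&3& & & &8&9&6&T&2&4&5\\
0345&5&8& & & &1&7&6&3&2&4
\end{array}$$
No row has a repeated entry. Since adjacent $5$-sets contain a common $4$-set,
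$f$ is a coloring.
\end{proof}

Now split a ground set of size $2m$ into two $m$-sets $L$ and $R$. Let
\emph{layer $i$} consist of the configurations with $i$ tokens in $L$. Every edge
lies within a layer or joins consecutive layers. Let $P$ and $Q$ be disjoint
sets of $m-1$ colors, and let $\infty$ be one further color.

\begin{lemma}\label{lem:layers}
Let $m\geq12$ and $m\equiv0\pmod6$. Then the union of layers $0$, $1$ and $2$ of
$J(2m,m-1)$ has a coloring by $P\cup Q\cup\{\infty\}$ in which no color of $P$
appears in layer $2$.
\end{lemma}

\begin{proof}
Let $C$ be an $(m-1)$-set. Regard $L$ as a copy of $C\cup\{*\}$, and $R$ as a
copy of $C\cup\{o\}$. Write a configuration in layer $i$ as $(e,\tau)$, where $e$
is the set of $i$ occupied vertices of $L$, and $\tau$ is the set of $i+1$
unoccupied vertices of $R$.

By \eqref{eqn:triples}, the triples of $R$ have a coloring $\gamma$ with $m-1$
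colors. Then $cd\mapsto\gamma(ocd)$ is an edge-coloring of the complete graph on
$C$. Since $|C|$ is odd, each color is missing at exactly one vertex, and each
vertex misses exactly one color. Name each color after the vertex that misses
it. Let $c\circ d:=\gamma(ocd)$ and $c\circ c:=c$. This operation is
commutative, and its table is a Latin square. Hence $\phi(cd):=c\circ d$ and
$\phi(c{*}):=c$ define an edge-coloring $\phi$ of the complete graph on $L$.

There are distinct $s,t\in C$ with $t\circ(t\circ s)\neq s$. Otherwise the sets
$\{s,t,s\circ t\}$ form a Steiner triple system of order $m-1\equiv5\pmod6$,
which is impossible. Let $z:=s\circ t$, and define $d_0$ by $t\circ d_0=s$. Then
$s,t,z,d_0$ are distinct. Identify $C$ with $\Z_{m-1}$ so that
$(t+d_0)/2\neq z$.

Give each edge $oc$ of the complete graph on $R$ the color $c$, and give each
edge $cd$ the color $(c+d)/2$. Rename the color $t$ as $*$, and then the color
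$s$ as $t$. Finally give the edge $\{t,2s-t\}$ the now unused color $s$. We
obtain an edge-coloring $\alpha$ with colors in $L$, such that
$$\alpha(os)=t,\quad\alpha(ot)=*,\quad\alpha(oc)=c\ \ (c\neq s,t),\quad
\alpha(cd)\notin\{c,d\}\ \ (c,d\in C),\quad\alpha(td_0)\neq z\enspace.$$

We claim that there is a permutation $\pi$ of $C$ with no fixed point, such that
$\pi(s)=z$ and $\pi(z)=t$, and for all $d\in C\setminus\{s,t\}$,
\begin{equation}\label{eqn:pi}
\pi(t\circ d)\notin\{d,\alpha(td)\}\qquad\text{and}\qquad
\pi(s\circ d)\notin\{\phi(td),\phi(\{t,\alpha(sd)\})\}\enspace.
\end{equation}
A prescribed value of $\pi$ occurs in \eqref{eqn:pi} only as $\pi(t\circ d_0)=z$,
and this is allowed. It remains to match $C\setminus\{s,z\}$ with
$C\setminus\{z,t\}$, where the forbidden pairs form five matchings. Suppose this
is impossible. By Hall's Theorem there are nonempty sets $I$ and $I'$ with
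$|I|+|I'|=m-2$, such that every pair in $I\times I'$ is forbidden. Thus $m=12$
and $|I|=|I'|=5$, and each of the five matchings maps $I$ onto $I'$. The ban on
fixed points gives $I=I'\subseteq C\setminus\{s,t,z\}$. The first condition in
\eqref{eqn:pi} then shows that $I$ is invariant under $d\mapsto(t+d)/2$. But
this map is a $10$-cycle on $\Z_{11}\setminus\{t\}$. This proves the claim.

Say $0,1\in Q$. By K\H{o}nig's Theorem there is a Latin square
$\Lambda:C\times C\to Q$ with $\Lambda(c,c)=0$ and $\Lambda(\pi(c),c)=1$. Color
the layers as follows.
\begin{itemize}
\item Layer $0$ is a clique indexed by $R$. Color it by $Q\cup\{\infty\}$ so that
$o$ gets $\infty$, and $s$ gets $0$, and $t$ does not get $1$.
\item Identify $L$ with $\Z_m$ arbitrarily, and give $(a,bc)$ the color
$a-\alpha(bc)$. Rename the zero color as $\infty$, and the others as the
elements of $P$.
\item In layer $2$, give $(e,\tau)$ the color $\Lambda(\phi(e),\gamma(\tau))$.
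\end{itemize}
The only monochromatic edges join $o$ to the pairwise nonadjacent vertices
$X_c:=(\alpha(oc),oc)$. Recolor $X_s$ and $X_t$ by $1$, and the other $X_c$ by
$0$. Now there is no conflict within layers $0$ and $1$. Next, recolor by
$\infty$ each vertex of layer $2$ that has the same color as an adjacent $X_c$.
These vertices are:
\begin{enumerate}[(i)]
\item $(cd,ocd)$, where $\{c,d\}\neq\{s,t\}$;
\item $({*}u,otd)$, where $d\neq s,t$ and $u=\pi(t\circ d)$;
\item $(tu,osd)$, where $d\neq s,t$ and $\phi(tu)=\pi(s\circ d)$;
\item $({*}t,ost)$.
\end{enumerate}
By the choice of $\pi$, we have $u\notin\{t,d,\alpha(td)\}$ in (ii), and
$u\notin\{s,d,\alpha(sd)\}$ in (iii).

The only possible neighbor of $(e,ocd)$ in layer $1$ that is still colored
$\infty$ is $(\alpha(cd),cd)$. Since $\alpha(td)\neq*$ and $\alpha(sd)\neq t$, in
all four cases $\alpha(cd)\notin e$. So it is not a neighbor. The vertices in (i)
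all had color $0$, and the others all had color $1$. Thus it remains to compare
(i) with (ii)--(iv). If two such vertices have the same triple, then their pairs
are disjoint. If they have the same pair, then they are $(tu,otu)$ and
$(tu,osd)$, whose triples share only $o$. In neither case are they adjacent.
\end{proof}

\begin{theorem}\label{thm:one}
If $m=3\cdot2^d$ with $d\geq2$, then $\chi(J(m,k))\leq m-1$ for all
$k\notin\{1,m-1\}$.
\end{theorem}

\begin{proof}
Layer $i$ of $J(2m,k)$ is isomorphic to $J(m,i)\square J(m,k-i)$. By
\eqref{eqn:prod} it is $m$-colorable. Call it \emph{costly} if it is not
$(m-1)$-colorable. Color the odd layers by $P$ and the even layers by $Q$, also
using $\infty$ on costly layers. If no two consecutive layers are costly, then
this is a coloring with $2m-1$ colors.

We proceed by induction on $d$. Since $J(6,i)$ is $5$-colorable for even $i$, the
above construction gives $\chi(J(12,k))\leq11$ for even $k$. For odd $k$ use
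\eqref{eqn:comp}, \eqref{eqn:triples} and Lemma~\ref{lem:twelve}.

Now assume the result for $m\geq12$, and consider $J(2m,k)$. In a costly layer,
$i$ or $k-i$ is in $\{1,m-1\}$. Thus if two consecutive layers are costly, then
$k\in\{1,3,m-1,m+1,2m-3,2m-1\}$. By \eqref{eqn:comp} and \eqref{eqn:triples}, we
may assume that $k=m-1$. Apply Lemma~\ref{lem:layers} to layers $0,1,2$. Apply it
also to layers $m-1,m-2,m-3$, with $L$ and $R$ interchanged, and with $P$ and $Q$
interchanged. The remaining layers are not costly. Color the odd ones by $P$ and
the even ones by $Q$.
\end{proof}

\section{Sparse Sets of Configurations}\label{sec:sparse}

Our main construction leaves two sets of configurations uncolored. The first
involves few checksums near any one configuration. We handle it by iterating the
color reduction of Linial~\cite{Linial}.

\begin{lemma}\label{lem:share}
There is a constant $\delta_0>0$ such that the following holds for all large $g$.
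Let $H$ be a graph, and let $H[F]$ be an induced subgraph colored by $[g]$.
Suppose that every ball of radius $(\log\log g)^2$ in $H$ contains at most
$\delta_0g$ colors. Then $\chi(H[F])\leq g/8$.
\end{lemma}

\begin{proof}
Given sets $T_1,\dots,T_g$, say that $i$ is \emph{covered} in $I\subseteq[g]$ if
$i\in I$ and $T_i\subseteq\bigcup_{j\in I\setminus\{i\}}T_j$. We claim that if
$\beta$ is sufficiently small and $\beta^8g\geq1$, then there are sets
$T_1,\dots,T_g\subseteq[\lceil\beta g\rceil]$ such that at most $\beta^9g$
elements are covered in any set $I$ with $|I|\leq\beta^8g$.

Form each $T_i$ from $\ell:=\lceil\beta^{-2}\rceil$ independent uniform picks.
It suffices to consider $|I|=a:=\lfloor\beta^8g\rfloor$. Fix $I$ and
$u:=\lceil\beta a\rceil$ of its elements. Expose the picks of $I$, with those of
the $u$ chosen elements last. If all $u$ are covered, then at least half of the
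last $\ell u$ picks repeat an earlier value. Each does so with conditional
probability at most $\ell a/(\beta g)\leq2\beta^5$. Hence this event has
probability at most
$2^{\ell u}(2\beta^5)^{\ell u/2}\leq(8\beta^5)^{a/(2\beta)}$. There are at most
$\binom ga2^a\leq(4e\beta^{-8})^a$ such events. The claim follows from the union
bound.

Let $\beta_j:=\beta_0^{(9/8)^j}$, where the constant $\beta_0$ is small enough for
the claim and satisfies $\sum_j\beta_j\leq\frac1{16}$. Let
$\delta_0:=\beta_0^8$ and $F_0:=F$. In round $j$ take the sets given by the claim
for $\beta_j$. Consider $v\in F_j$ with color $i$, and let $I$ be the set of
colors on $v$ and its neighbors in $F_j$. If $i$ is not covered in $I$, then give
$v$ the new color $(j,c)$, where $c$ lies in $T_i$ and in no other set indexed by
$I$. Adjacent vertices get distinct new colors. Let $F_{j+1}$ be the set of
remaining vertices of $F_j$.

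An element covered in $I$ is covered in every superset of $I$. So by induction,
each ball of radius $(\log\log g)^2-j$ contains at most $\beta_j^8g$ colors of
$F_j$. Hence $F_j=\varnothing$ for some $j=O(\log\log g)$, and at most
$\frac g{16}+O(\log\log g)$ new colors are used.
\end{proof}

For the rest of the paper, $p\in(0,\frac12]$ is fixed, $r$ is sufficiently large
in terms of $p$, and
$$X:=\F_2^r,\qquad N:=2^r,\qquad\Gamma:=\Z_3\times X,\qquad n:=3N,\qquad
pn\leq k\leq(1-p)n\enspace.$$
Configurations are $k$-subsets of $\Gamma$. The sets $\Z_3\times\{i\}$ are called
\emph{columns}. The \emph{profile} of a configuration $A$ is the vector in
$\{0,1,2,3\}^X$ that counts the tokens in each column. The $X$-component of
$\sigma(A)$, denoted by $\sigma_X(A)$, depends only on the profile. The
configurations with a given profile are $3$-colored by the $\Z_3$-component.

Two profiles are \emph{adjacent} if they differ by $e_i-e_j$, where $e_i$ and
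$e_j$ are distinct unit vectors. Adjacent configurations have equal or adjacent
profiles. For $y\in\{0,1,2,3\}^X$ with sum $k-1$, the profiles of the form
$y+e_i$ form a \emph{line}. So do the profiles of the form $y-e_i$, when $y$ has
sum $k+1$. The following facts are immediate. Two adjacent profiles lie on two
common lines, which contain all their common neighbors. Two profiles at distance
$2$ have at most four common neighbors. Two lines share at most two profiles, and
a profile outside a line has at most two neighbors on it.

A profile \emph{carries} a color if some configuration with that profile has that
color. The second uncolored set will have few profiles in each ball. It may
still contain very large cliques, so we have to reuse old colors on it.

\begin{lemma}\label{lem:absorb}
Let $\mathcal C$ be a set of colors with $n-pN/5\leq|\mathcal C|\leq n$. Let
$\mathcal A$ be a set of configurations colored by $\mathcal C$, such that each
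profile carries at most $r^3$ colors, and each color is carried by at most $r^3$
profiles on each line. Let $\Phi$ be a set of profiles with fewer than $N$
members in each ball of radius $3$. Then $\mathcal A$, together with all
configurations whose profile is in $\Phi$, can be colored with
$|\mathcal C|+O(r^3N^{2/3})$ colors.
\end{lemma}

\begin{proof}
Let $s:=\lceil N^{2/3}\rceil$ and $b:=\lceil2N^{1/3}\rceil$. We define sets of
profiles $Y_1,\dots,Y_4$, each inducing a graph with maximum degree $O(r^3s)$.
The configurations with these profiles can be colored greedily with $O(r^3s)$ new
colors, three for each profile. Everything else will be colored by $\mathcal C$.

Call a line \emph{heavy} if it contains at least $s$ members of $\Phi$. Fewer than
$b$ heavy lines meet any ball of radius $2$, since $b$ of them would contain at
least $bs-b(b-1)\geq N$ members of $\Phi$. Let $Y_1$ be the set of profiles on at
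least two heavy lines. Each profile has at most $b^2$ neighbors in $Y_1$.

Let $\Phi_1$ be the set of members of $\Phi$ on no heavy line. Every line contains
fewer than $s$ of them. Let $Y_2$ be the set of profiles with more than $3s$
neighbors in $\Phi_1$. If $u'\in Y_2$ is adjacent to a profile $u$, then more than
$s$ neighbors of $u'$ in $\Phi_1$ are at distance $2$ from $u$. Hence $u$ has at
most $4N/s$ neighbors in $Y_2$.

From now on ignore the profiles in $Y_1\cup Y_2$. A \emph{patch} is what remains
of a heavy line, or a single remaining member of $\Phi_1$. The patches are
disjoint and cover the rest of $\Phi$. Each remaining profile has at most $3s+2b$
neighbors in patches that do not contain it.

We claim that the configurations of each patch have a coloring with at most
$|\mathcal C|$ \emph{symbols}, in which each profile carries at most $11$
symbols, and each symbol is carried by at most $4$ profiles. This is clear for a
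single profile. Consider a line $\{y+e_i\}$. At least $pN-1$ indices have
$y_i\geq1$, and at least $pN-1$ have $y_i\leq2$. So we can greedily choose
$n-|\mathcal C|$ disjoint $4$-sets $I\subseteq X$, each consisting of one index of
the first kind and three of the second. The configurations with profile in
$\{y+e_i:i\in I\}$ have the same number $w$ of tokens in $\Z_3\times I$, and
$2\leq w\leq10$. They induce a subgraph of the Cartesian product of $J(12,w)$
with some triangles. By Theorem~\ref{thm:one} and \eqref{eqn:prod}, $11$ symbols
suffice for them. Give each other profile three symbols of its own. This uses at
most $|\mathcal C|$ symbols. Lines $\{y-e_i\}$ are treated by taking complements.

Independently for each patch, map its symbols into $\mathcal C$ by a uniformly
random injection. Outside the patches keep the given coloring. Say that a
profile $u$ is \emph{hit} by a neighbor $x$ if $x$ lies in a patch not containing
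$u$, and $x$ and $u$ carry a common color. Let $Y_3$ and $Y_4$ be the sets of hit
profiles outside and inside the patches, respectively. Once these are removed, no
monochromatic edge is left.

It remains to bound the degrees in $Y_3$ and $Y_4$. Call two adjacent profiles
\emph{mates} if they are in the same patch, or both are in no patch. It suffices
to ensure that each profile $u$ has $O(r^3s)$ hit mates. A mate of $u$ can only be
hit by a profile $x$ in a patch not containing $u$.

First consider those $x$ adjacent to $u$. There are at most $3s+2b$ of them, each
carrying at most $11$ colors. The mates hit by $x$ lie on the two lines through
$u$ and $x$, so there are at most $22r^3$ of them.

Now consider those $x$ at distance $2$ from $u$. Condition on the injection for
the patch containing $u$, if there is one. This fixes the colors of the mates. At
most $bn$ symbols of other patches are carried by such profiles $x$. Each of these
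symbols threatens at most $16$ mates, and causes a hit only if it is mapped to one
of at most $16r^3$ colors. Thus the probability that at least $s$ symbols cause a
hit is at most
$$\binom{bn}{s}\left(\frac{16r^3}{|\mathcal C|-s}\right)^{s}
\leq\left(\frac{32ebr^3}{s}\right)^{s}\leq2^{-s}\enspace.$$
This event depends only on the patches within distance $2$ of $u$. Hence it is
mutually independent of all but at most $N^{11}$ of the events for other profiles.
By the Lov\'asz Local Lemma, for some choice of injections none of these events
occurs. Then each profile has at most $22r^3(3s+2b)+16s$ hit mates.
\end{proof}

\section{Switches}\label{sec:switch}

Let $V$ be a subspace of $X$ with dimension $d\geq2$. The configurations with
$\sigma_X\in a+V$ receive $3\cdot2^d$ colors under $\sigma$. A move between two of
them stays inside a set $\Z_3\times(x+V)$. So the components of this subgraph are
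Cartesian products of Johnson graphs, and Theorem~\ref{thm:one} saves a color on
every component that has no factor $K_{3\cdot2^d}$. Modifying such components one
at a time is the switching technique from the theory of perfect codes; see
\cite{EV}. The difficulty is that every choice of $V$ fails on some
configurations. We therefore use many subspaces, which must compete for the same
colors.

A \emph{switch} is a triple $S=(z,a,V)$, where $z,a\in X$ and $V$ is a subspace.
Its \emph{target} is $z$, its \emph{flat} is $a+V$, and its \emph{blocks} are the
sets $\Z_3\times(x+V)$. Let $W(S)$ be the span of $V$ and $a+z$. A configuration
is \emph{$j$-mixed} for $S$ if each block has at least $j$ occupied and at least
$j$ unoccupied vertices. Two distinct switches are \emph{rivals} if their flats
intersect. Let
$$h:=\lceil r^{0.85}\rceil,\qquad t:=2^{\lceil r^{0.9}\rceil},\qquad
g:=\left\lfloor\frac{N}{t\,r^{0.9}}\right\rfloor,\qquad
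R:=\lceil(\log r)^2\rceil\enspace.$$
A \emph{star} $\Sigma$ consists of a switch and at most $h$ of its rivals. Let
$W(\Sigma):=\sum_{S\in\Sigma}W(S)$.

The proof of the next lemma uses the density-squaring argument for linear hashing
due to Alon et al.~\cite{ADMPT}. We take its first steps inside a small expanding
set, in the sense of Alon and Roichman~\cite{AR}. The remaining steps then fail so
rarely that fewer than $N$ switches suffice for a union bound over all
configurations. This is what keeps the number of rivals small.

\begin{lemma}\label{lem:switches}
There is a set $Z\subseteq X$ with $g/2\leq|Z|\leq g$, and a family $\mathcal S$ of
switches with targets in $Z$ and with $4\leq|V|\leq r^{1.25}$, such that:
\begin{enumerate}[(a)]
\item each switch has at most $h^2$ rivals, and no flat meets $Z$;
\item if distinct switches with the same target lie in stars $\Sigma$ and
$\Sigma'$ respectively, then $W(\Sigma)\cap W(\Sigma')=\{0\}$;
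\item for each configuration $A$, all but at most $\delta_0g$ elements of $Z$ are
the target of at least $t/4$ switches for which $A$ is $(R+3)$-mixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon:=2^{-r^{0.95}}$. By Hoeffding's inequality for a random subset, there
is a set $B\subseteq X$ with $|B|=\lceil4r/\epsilon^2\rceil$ on which every
nontrivial character of $X$ has average at most $\epsilon$ in absolute value. Write
$\mu(K):=|K|/N$ for $K\subseteq X$. By Parseval's identity,
\begin{equation}\label{eqn:square}
\mathop{\mathbb E}_{v\in B}\mu(K\cap(K+v))\leq\mu(K)^2+\epsilon\mu(K)
\qquad\text{and}\qquad
\mathop{\mathbb E}_{v\in X}\mu(K\cap(K+v))=\mu(K)^2\enspace.
\end{equation}

Let $\delta:=\delta_0/20$. Let $\mu_i:=\mu_0^{(7/4)^i}$, where the constant $\mu_0$
is chosen so that $\sum_i2\mu_i^{1/4}\leq\delta$. Let $i_0,i_1,i_2,i_3$ be the least
nonnegative integers such that
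$$(1-p/2)^{i_0}\leq\delta\mu_0,\qquad\mu_{i_1}\leq\epsilon,\qquad
\mu_{i_2}<1/N,\qquad2^{i_3}\geq R+3\enspace.$$
Let $d:=i_0+i_2+i_3$. Since $1/\log\frac74<1.24$, we have $4\leq2^d\leq r^{1.25}$.

Choose $z_1,\dots,z_g\in X$ uniformly at random. For each \emph{label} $\ell\in[g]$,
generate $t$ switches $(z_\ell,a,V)$ as follows. The point $a$ is uniform in $X$.
The subspace $V$ is spanned by \emph{generators} $v_1,\dots,v_d$. The first
$i_0+i_1$ generators, called the \emph{prefix}, are uniform in $B$, and the others
are uniform in $X$. All choices are independent.

\medskip\noindent\emph{Mixing.}
Fix $K\subseteq X$ with $\mu(K)\leq1-p$, and consider one switch. Let $K_0:=K$ and
$K_j:=K_{j-1}\cap(K_{j-1}+v_j)$. Thus $K_j$ is the union of the cosets of
$\langle v_1,\dots,v_j\rangle$ that lie in $K$. By \eqref{eqn:square} and Markov's
inequality, $\mu(K_{i_0})>\mu_0$ with probability at most $\delta$. Given that
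$\mu(K_{i_0+i})\leq\mu_i$, the probability that $\mu(K_{i_0+i+1})>\mu_{i+1}$ is at
most $2\mu_i^{1/4}$ if $i<i_1$, and at most $\epsilon^{1/4}$ if $i\geq i_1$. Call a
prefix \emph{bad} for $K$ if $\mu(K_{i_0+i_1})>\mu_{i_1}$. At most a $2\delta$
fraction of all prefixes are bad. Given any other prefix,
$K_{i_0+i_2}\neq\varnothing$ with probability at most $d\epsilon^{1/4}$.

There are $|B|^{i_0+i_1}=N^{o(1)}$ possible prefixes. So with probability $1-o(1)$,
each occurs at most twice as often as expected. Then for every $K$, at most
$4\delta gt$ switches have a bad prefix. Now condition on the prefixes. The
probability that, for some $K$, at least $\delta gt$ other switches have
$K_{i_0+i_2}\neq\varnothing$ is at most
$$2^N\,2^{gt}\,(d\epsilon^{1/4})^{\delta gt}=o(1)\enspace,$$
since $gt\log(1/\epsilon)\geq\frac12Nr^{0.05}$. Therefore, with probability $1-o(1)$:
\begin{equation}\label{eqn:mix}
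\text{whenever $\mu(K)\leq1-p$, at most $5\delta gt$ switches have }
K_{i_0+i_2}\neq\varnothing\enspace.
\end{equation}

\medskip\noindent\emph{Rivals.}
Two switches are rivals exactly when $a+a'$ is the sum of a subset of their $2d$
generators. So for a given forest on the switches with $j$ edges, the probability
that every edge joins rivals is at most $(4^d/N)^j$. Note that
$gt\,4^d/N\leq r^{1.6}$. Call a switch \emph{usable} if it has at most $h^2$ rivals
and its flat contains none of $z_1,\dots,z_g$. It fails to be usable with
probability at most $r^{-0.1}+g2^d/N=o(1)$.

Fix two switches $S$ and $S'$ with the same label $\ell$, and with points $a$ and
$a'$. By counting paths of rivals, the following has probability $O(r^{6.4}/g)$:
either $S$ and $S'$ are joined by a path of length at most $4$, or there are
disjoint paths of length $1$ or $2$ from $S$ and from $S'$ whose ends have the same
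label. If this does not happen, then any two stars $\Sigma\ni S$ and
$\Sigma'\ni S'$ are disjoint, and have only the label $\ell$ in common.

For such a star $\Sigma$, list the generators of its members, and the vectors
$a+z_{\ell'}$ for the labels $\ell'$ that occur in $\Sigma$. The point of each
member of $\Sigma$ differs from $a$ by a sum of listed generators. Hence the span of
the list contains $W(\Sigma)$. Make the same list for $\Sigma'$, using $a'$. For two
fixed candidate stars, the two lists together consist of at most $2(h+1)(d+1)$
independent random vectors, each uniform in $B$ or in $X$. So they are linearly
dependent with probability at most $2^{2(h+1)(d+1)}/|B|$. The bound $(4^d/N)^j$
remains valid after conditioning on $a$, $a'$, the targets and the generators.
There are at most $(h+1)^3(gt)^j$ pairs of candidate stars with $j\leq2h$ edges in
total. Thus the probability that some such pair of stars has a linearly dependent
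list is at most $2^{O(h\log r)}/|B|$.

Both of these probabilities are $o(t^{-2})$. Hence each label $\ell$ has the
following properties with probability $1-o(1)$: the point $z_\ell$ differs from the
other $g-1$ points; at least $3t/4$ of its switches are usable; and for each two of
its switches and all stars containing them, the combined list is linearly
independent. Call such a label \emph{retained}. Fix an outcome in which
\eqref{eqn:mix} holds and at least $g/2$ labels are retained. Let $Z$ consist of
their points $z_\ell$, and let $\mathcal S$ consist of their usable switches. Then
(a) and (b) hold, and each switch in $\mathcal S$ has $\dim V=d$.

Finally, let $A$ be a configuration. Apply \eqref{eqn:mix} to the set of empty
columns and to the set of full columns of $A$. Both sets have density at most
$1-p$. If $K_{i_0+i_2}=\varnothing$ and $\dim V=d$, then every coset of $V$ has at
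least $2^{i_3}\geq R+3$ points outside $K$. So $A$ is $(R+3)$-mixed for all but at
most $10\delta gt$ switches in $\mathcal S$. Each exceptional target in (c) accounts
for at least $t/2$ of these. Hence there are at most $20\delta g=\delta_0g$
exceptional targets.
\end{proof}

\section{Chromatic Number}\label{sec:chrom}

Fix $Z$ and $\mathcal S$ as in Lemma~\ref{lem:switches}. We now decide where each
switch is used. The decision for $S$ must not change when a token moves in a
direction of $W(S)$, and it must keep rivals apart. On the other hand, almost every
other move should make it afresh.

For each switch $S$, partition its rivals into $h$ groups, some possibly empty, of
size at most $h$. Each group gives a \emph{signal} of $S$. Together with $S$, the
group forms a star $\Sigma$. We say that the members of $\Sigma$ \emph{read} this
signal, and that $U:=W(\Sigma)$ is its \emph{subspace}. For each signal and each
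integer vector indexed by $X/U$, choose an independent random bit that equals $1$
with probability $h^{-2}$. The value of the signal at a configuration is the bit
attached to the vector that counts its tokens in the sets $\Z_3\times(x+U)$.

A switch is \emph{active} at a configuration if its own $h$ signals have value $1$,
and the signals of rivals that it reads have value $0$. This has probability at
least
$$\rho:=\tfrac14h^{-2h}\enspace.$$
Being active and being $j$-mixed depend only on the profile. Consider a profile $x$
with $\sigma_X(x)=z\in Z$. Call a switch \emph{suitable} for $x$ if it has target $z$
and $x$ is $3$-mixed for it. Call $x$ \emph{starved} if it has fewer than $t/4$
suitable switches. Let $\Phi$ be the set of profiles with $\sigma_X\in Z$ that are
not starved, but at which no suitable switch is active.

\begin{lemma}\label{lem:thin}
The bits can be chosen so that every ball of radius $3$ contains fewer than $N$
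members of $\Phi$.
\end{lemma}

\begin{proof}
Fix a profile $x_0$. Fix a set $\mathcal T$ of $N$ profiles within distance $3$ of
$x_0$ that have $\sigma_X\in Z$ and are not starved. For $x\in\mathcal T$, the
vector $x-x_0$ is supported on at most six points of $X$. Call $(x,S)$ a
\emph{trial} if $S$ is suitable for $x$, and these points are distinct modulo the
subspace of every signal that $S$ reads. By Lemma~\ref{lem:switches}(b), each of
their at most $15$ differences rules out at most one suitable switch. So there are
at least $Nt/5$ trials.

Whether $S$ is active at $x$ depends on at most $h+h^2$ bits. Consider one of these
bits, belonging to a signal with subspace $U$. At most $h+1$ switches read this
signal. In a trial that uses the bit, the vector $x-x_0$ is determined up to moving
each point of its support within a coset of $U$. Hence at most $(h+1)|U|^6$ trials
use the bit. Since $\dim U=O(h\log r)$, each trial shares bits with fewer than
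$\Delta$ others, where $\Delta=2^{O(h\log r)}$.

Thus there are $Nt/(5\Delta)$ trials that depend on pairwise disjoint sets of bits.
If $\mathcal T\subseteq\Phi$ then the switch is inactive in every one of them. This
has probability at most $\exp(-\rho Nt/(5\Delta))$. There are at most $4^NN^{7N}$
choices for $x_0$ and $\mathcal T$. Since
$$\rho t/\Delta\geq2^{r^{0.9}-O(r^{0.85}\log r)}\geq r^2\enspace,$$
the result follows from the union bound.
\end{proof}

\begin{theorem}\label{thm:main}
For every $p\in(0,\frac12]$ and all sufficiently large $r$, if $n=3\cdot2^r$ and
$pn\leq k\leq(1-p)n$, then
$$\chi(J(n,k))\leq n-n\cdot2^{-2r^{0.9}}\enspace.$$
\end{theorem}

\begin{proof}
Choose the bits as in Lemma~\ref{lem:thin}. We modify the checksum coloring so as to
remove the colors in $\{0\}\times Z$. For each switch $S=(z,a,V)$, let $m:=3|V|$, and
identify $\Z_{m-1}$ with the set of colors
$(\Z_3\times(a+V))\setminus\{(0,a)\}$. For each block of $S$ and each $w$ with
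$2\leq w\leq m-2$, use Theorem~\ref{thm:one} to color the $w$-subsets of the block by
$\Z_{m-1}$. The switch $S$ recolors a configuration $A$ at which it is active in the
following two cases.
\begin{enumerate}[(1)]
\item If $\sigma_X(A)\in a+V$ and $A$ is $2$-mixed for $S$, then $A$ gets the sum in
$\Z_{m-1}$ of the colors of its intersections with the blocks.
\item If $\sigma(A)=(0,z)$ and $A$ is $3$-mixed for $S$, then $A$ gets the color
$(0,a)$.
\end{enumerate}
If several switches apply to $A$, then use the first in some fixed order. In both
cases the new color $c$ lies in $\Z_3\times(a+V)$, and its $X$-component satisfies
\begin{equation}\label{eqn:close}
c_X+\sigma_X(A)\in W(S)\enspace.
\end{equation}

We claim that the result is a coloring. Suppose on the contrary that adjacent
configurations $A$ and $A'$ now have the same color $c$. Say $A$ was recolored by
$S=(z,a,V)$. Let $v:=\sigma_X(A)+\sigma_X(A')$, which is the $X$-component of the
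move from $A$ to $A'$.

First suppose that $A'$ was not recolored. Then $\sigma(A')=c$, so $v\in W(S)$ by
\eqref{eqn:close}. The subspace of each signal read by $S$ contains $W(S)$. Hence $S$
is active at $A'$. If $A$ was recolored by rule (1), then $v\in V$ and the move stays
in a block. If it was recolored by rule (2), then $A$ is $3$-mixed. Either way $A'$
is $2$-mixed, so rule (1) applies to $A'$. This is a contradiction.

Now suppose that $A'$ was also recolored by $S$. The two rules use different colors,
so $A$ and $A'$ were recolored by the same rule. Under rule (1), the move stays in a
block and changes exactly one term of the sum. Under rule (2), $\sigma(A)=\sigma(A')$.
Both are impossible.

Finally suppose that $A'$ was recolored by a switch $S'\neq S$. Both flats contain
$c_X$, so $S$ and $S'$ are rivals. The signal of $S$ that $S'$ reads has value $1$ at
$A$ and value $0$ at $A'$. But $v\in W(S)+W(S')$ by \eqref{eqn:close}, so $v$ lies in
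the subspace of this signal, and the two values are equal. This proves the claim.

Let $\mathcal C:=\Gamma\setminus(\{0\}\times Z)$, and let $\mathcal A$ be the set of
configurations whose color is now in $\mathcal C$. Since no flat meets $Z$, every
recolored configuration is in $\mathcal A$. Hence the profile of a configuration
outside $\mathcal A$ is either starved or in $\Phi$.

Each profile carries at most $3r^{1.25}$ colors. Each point of $X$ lies in at most
$h^2+1$ flats, and $\sigma_X$ is injective on each line. So by \eqref{eqn:close}, each
color is carried by at most $1+2(h^2+1)r^{1.25}\leq r^3$ profiles on a line. By
Lemmas~\ref{lem:absorb} and~\ref{lem:thin}, we can color $\mathcal A$ and all
configurations with profile in $\Phi$ using $n-|Z|+O(r^3N^{2/3})$ colors.

Let $F$ be the set of remaining configurations. They have starved profiles, and
$\sigma_X$ colors them by elements of $Z$. If $A$ is $(R+3)$-mixed for a switch, then
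every configuration within distance $R$ of $A$ is $3$-mixed for it. So by
Lemma~\ref{lem:switches}(c), each ball of radius $R$ in $J(n,k)$ contains at most
$\delta_0g$ colors of $F$. Since $R\geq(\log\log g)^2$, Lemma~\ref{lem:share} colors
$F$ with at most $g/8$ further colors. Altogether,
$$\chi(J(n,k))\leq n-\frac g2+O(r^3N^{2/3})+\frac g8\leq n-\frac g4
\leq n-n\cdot2^{-2r^{0.9}}\enspace.\qedhere$$
\end{proof}

Taking $G=K_n$ and $k=n/2$ determines the exponent in the problem of
\cite{FFHHUW}.

\begin{cor}\label{cor:gap}
The maximum of $\chi(G)-\chi(F_k(G))$, taken over all graphs $G$ with $\chi(G)\leq q$
and all $k$ with $1\leq k<|V(G)|$, is $q^{1-o(1)}$ as $q\to\infty$.
\end{cor}

\section{Open Problems}\label{sec:open}

Corollary~\ref{cor:gap} leaves room for the ratio $\chi(F_k(G))/\chi(G)$ to tend to
$1$. Our method does not rule this out, since each switch is active on only a
vanishing fraction of the configurations.

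\begin{open}
Is there a constant $\epsilon>0$ such that $\chi(F_k(G))\leq(1-\epsilon)\chi(G)$ for
some $k$ with $1\leq k<|V(G)|$, for graphs $G$ of arbitrarily large chromatic number?
Can $G$ be complete?
\end{open}

The restriction to $n=3\cdot2^r$ has two sources. The group $\Gamma$ must have many
small subgroups, and Theorem~\ref{thm:one} must hold for their orders. Since $J(n,k)$
is a subgraph of $J(n+1,k)$, a comparable saving holds for $n$ slightly below
$3\cdot2^r$. We have no such result for general $n$.

\begin{open}
Is $\chi(J(n,\lfloor n/2\rfloor))\leq n-n^{1-o(1)}$ as $n\to\infty$ through all the
integers?
\end{open}

\end{document}
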